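\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arr}{a_{RR}}

\begin{document}

\title{Persuasion and Agenda Control:\\ Dictatorship in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a one-dimensional policy and quadratic preferences, no sequence of amendments takes an agenda setter past the Romer--Rosenthal policy. We show that this limit disappears when she also controls public information, even if there is arbitrarily little to learn. Under sincere majority voting we determine the highest expected policy she can reach, for every prior in general position and up to a small explicit error. It is the Romer--Rosenthal policy plus twice the value of information for selecting the majority with the largest \emph{sum} of bliss points. In large legislatures this can make her a dictator. Under strategic voting, commitment to one bill-dependent experiment generically gives her nearly her ideal policy in every pure-strategy equilibrium, under any voting rule without a veto player.
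\end{abstract}

\section{Introduction}

Those who draft legislation often also decide what legislators learn about it. A committee chair schedules hearings as well as amendments, and a government commissions studies as well as bills. Neither activity happens only once. Evidence arrives in installments, and the text is revised in between. This paper asks how far a proposer who holds both powers can move policy.

For a one-dimensional policy, the standard answer is that she cannot move it far. In \citet{RR} she obtains at most the reflection of the status quo in the pivotal voter's bliss point. Further amendments do not help, because majority preference does not cycle \citep{Black}. \citet{KKV} add Bayesian persuasion \citep{KG} to this model, with one veto player, one experiment and one proposal. With quadratic loss they find that an experiment with at most two outcomes is optimal, and that the order of experiment and proposal is irrelevant. The gain from persuasion vanishes with the uncertainty. One of their interpretations of the veto player is the median legislator.

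We keep their preferences, replace the veto player by a legislature, and let Proposer alternate experiments and amendments. When uncertainty is small, neither change matters much alone. Together they can remove the limit on her power.

To see why, consider a chair who wants a higher tariff. A report on one industry makes some members slightly more protectionist and others slightly less so. It may change which member is the median. If the bill on the floor lies below the median, a rise in the median increases the highest tariff that can pass. If the bill lies above the median, a fall in the median does no harm, since only the chair can offer amendments. She therefore moves the bill below the median before news that tends to raise it, and above the median before news that tends to lower it. The expected bliss point of any one member is a martingale, so such news does not exist for him. The median is not a martingale, and she can make it swing many times.

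Our first main result measures this power under sincere majority voting. Let the status quo be $0$, let $\arr$ be the Romer--Rosenthal policy, and let $\theta_i$ be the bliss point of voter $i$. Define
\[
I:=\E\Big[\max_{C}\sum_{i\in C}\theta_i\Big]-\max_{C}\sum_{i\in C}\E[\theta_i],
\]
where $C$ ranges over minimal majorities. Theorem \ref{t:formula} shows that the highest expected policy Proposer can reach is $\arr+2I$, up to an error that does not depend on the size of the legislature. The formula involves a sum over the coalition, not an average. With $n$ ex ante identical and independent members, uncertainty of order $1/n$ already brings Proposer to her ideal policy as $n$ grows. In a large and diverse legislature, a single binary state with arbitrarily small effects does the same. If $k$ of $n$ votes are required, the gain is at most $2I/(2k-n)$ plus a similar error, so a supermajority requirement protects sincere voters.

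Our second main result concerns strategic voters, who look only at where a vote finally leads. Proposer cannot commit to proposals. She does commit to a rule stating which experiment will be run before the last vote, depending on the bill then on the floor. Theorem \ref{t:strategic} shows that, generically, she gets arbitrarily close to her ideal policy under \emph{every} voting rule without a veto player. Three voters suffice, the experiments can be arbitrarily weak, and supermajority requirements short of a veto give no protection. A veto player, in contrast, holds the expected policy near or below his own Romer--Rosenthal bound. Once information is endogenous, a median legislator and a veto player are thus very different constraints.

The paper contributes to the literature on the limits of agenda control. \citet{McK} shows that a setter facing sincere voters can generically reach any policy if there are at least two dimensions. The closest paper on strategic voters is \citet{ABBB}. They show that a setter without commitment is a dictator if and only if every policy other than her favorite can be improved for her and a winning coalition. This holds generically in three or more dimensions, and with transfers it holds under any rule without a veto. It fails in one dimension, apart from trivial cases. We obtain counterparts of both results with one dimension and no transfers. The backward induction in our proof of Theorem \ref{t:strategic} is theirs. What we add is a way of producing the necessary improvements from information alone. \citet{Zeck} shows that lotteries can upset the median voter theorem, but with known quadratic preferences the median remains decisive over lotteries \citep{BD}. Our lotteries are correlated with the voters' bliss points. \citet{BB} show that a proposer may move policy away from her ideal to gain leverage later, when political power changes exogenously. Here Proposer creates the changes herself.

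The paper also relates to work on persuading a voting body. \citet{Sch} and \citet{AC} show that public information can help a fixed proposal by targeting different coalitions after different signals. We use the same disagreement among voters, but repeatedly and with an endogenous bill. On the technical side, it is known that order statistics of martingales acquire drift when ranks collide \citep[see][]{BG}. Our upper bound uses a function that is concave along the relevant directions, following the method of \citet{Burk} for martingale transforms.

Section \ref{s:model} sets out the model and Section \ref{s:accept} describes which proposals pass. Section \ref{s:illus} gives an example. Section \ref{s:main} characterizes Proposer's power under sincere voting, and Section \ref{s:large} applies the result to large legislatures. Section \ref{s:strategic} treats strategic voters. Section \ref{s:conclusion} closes with open questions. Proofs are in the Appendix.

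\section{Model}\label{s:model}

Proposer (she) and voters $i=1,\dots,n$ (each he) choose a policy $a\in\R$. Voter $i$ receives $-(\theta_i-a)^2$. Proposer receives $u(a)=-c(|1-a|)$, with $c$ twice continuously differentiable, strictly increasing and convex, and $c(0)=0$.

Nobody observes $\theta=(\theta_1,\dots,\theta_n)$. It is drawn from a common prior $F$ with bounded support, and its coordinates may be correlated in any way. Let $\Theta_i$ be the smallest closed interval that contains $\theta_i$ almost surely. We measure uncertainty by
\[
w:=\max_i\ \text{length}(\Theta_i),
\]
and assume $w>0$. A small $w$ means that each bliss point is almost known. It does not mean that the voters agree.

A voting rule is a nonempty family $\mathcal W$ of winning coalitions. Supersets of winning coalitions are winning, and any two winning coalitions intersect. A \emph{veto player} belongs to every winning coalition. Under \emph{quota} $k>n/2$, a coalition wins if it has at least $k$ members. \emph{Majority rule} is the case $n=2k-1$.

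There are $T<\infty$ rounds, and the initial standing policy is $a_0=0$. In round $t$:
\begin{itemize}
\item Proposer chooses any experiment about $\theta$, possibly uninformative. Everyone observes the experiment and its outcome.
\item Proposer makes a proposal $p\in\R$. If a winning coalition votes for it, then $a_t=p$. Otherwise $a_t=a_{t-1}$.
\end{itemize}
Payoffs depend on the final policy $a_T$. The persuasion-first model of \citet{KKV} is the case $n=T=1$.

We write $m^t$ for the vector of posterior means of $\theta$ after $t$ experiments, so $m^0=\E[\theta]$. We study two kinds of voting behavior.
\begin{itemize}
\item Sincere voting: a voter supports $p$ if and only if, given current information, he weakly prefers $p$ to the standing policy. This is the assumption of \citet{McK}, and it fits legislators who are judged on each roll call. Proposer then faces a decision problem, and she needs no commitment to future experiments or proposals.
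\item Strategic voting: a voter supports $p$ if and only if he weakly prefers the continuation after adoption to the continuation after rejection.
\end{itemize}
Voting is sincere until Section \ref{s:strategic}.

\section{The Legislature's Acceptance Decision}\label{s:accept}

At posterior means $m$, voter $i$ weakly prefers $p$ to $a$ if and only if $(p-a)(2m_i-p-a)\ge0$. Define
\[
M(m):=\max_{C\in\mathcal W}\min_{i\in C}m_i,\qquad \overline M(m):=\min_{C\in\mathcal W}\max_{i\in C}m_i .
\]
These are the pivots for raising and for lowering the policy. Since winning coalitions intersect, $M\le\overline M$. Under majority rule both equal the median. Comparing them with the midpoint $(p+a)/2$ gives the following.

\begin{lemma}\label{l:accept}
A winning coalition weakly prefers $p\neq a$ to $a$ if and only if
\[
a<p\le 2M(m)-a\qquad\text{or}\qquad 2\overline M(m)-a\le p<a .
\]
In that case $|p-x|\le|a-x|$ for every $x\in[M(m),\overline M(m)]$.
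\end{lemma}

Let $M_0:=M(m^0)$. The highest policy that passes against the status quo under the prior is
\[
\arr:=\max\{0,2M_0\}.
\]
Two benchmarks follow. With amendments but no information, the distance from the standing policy to $M_0$ never grows, so $a_T\le\arr$ for every $T$. With information but only one round, the pivot moves by at most $w$, so $a_1\le\arr+2w$.

\section{Illustration: Swinging the Median}\label{s:illus}

Take majority rule with $n=4J+1$, and let $\delta>0$. A left camp has $2J+1$ members with prior mean $-\delta$. A right camp has $2J$ members with prior mean $\delta$. One left member has bliss point $-\delta$ for sure. The others are paired within their camps. In each pair, one bliss point is $2\delta$ above the camp's mean and the other is $2\delta$ below. Independent fair coins decide which is which.

\paragraph{One instrument at a time.} The median is $-\delta$ both without information and with full information. In either case no increase can pass. A single round with any experiment yields at most $2\delta$, because every majority includes a member of the left camp.

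\paragraph{Both instruments.} Suppose that the standing policy is $a\ge0$ and the median is $-\delta$. Proposer takes four steps.
\begin{enumerate}
\item She passes $-a-2\delta$, the reflection of $a$ in the median.
\item She reveals the coin of one left pair. One member moves to $\delta$, and the median becomes $\delta$.
\item She passes $a+4\delta$, the reflection of $-a-2\delta$ in the new median.
\item She reveals the coin of one right pair. One member moves to $-\delta$, and the median returns to $-\delta$.
\end{enumerate}
She can do this $J$ times, and so reaches $(n-1)\delta$ with certainty.

\paragraph{Comparison.} Let $n=401$ and $\delta=1/400$. Every bliss point is then within $0.0075$ of the status quo, and one round of persuasion yields at most $0.005$. By alternating, Proposer obtains her ideal policy $1$. Every voter, in every state, prefers the status quo to this outcome.

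\section{Main Characterization}\label{s:main}

The example relies on a special prior. We now determine what Proposer can do in general. Define her \emph{reach} by
\[
A^*:=\sup\E[a_T],
\]
with the supremum taken over horizons and strategies. This is the value of the game to a risk-neutral proposer who wants the policy to be as high as possible. By Jensen's inequality, a proposer with payoff $u$ obtains at most $u(\min\{1,A^*\})$.

\subsection{Majority Rule}

Order the coordinates of $m$ as $m_{(1)}\ge\dots\ge m_{(n)}$, and let $S_k(m):=m_{(1)}+\dots+m_{(k)}$, with $S_0:=0$. As a maximum of linear functions, $S_k$ is convex. For quota $k$ define
\[
I:=\E[S_k(\theta)]-S_k(\E[\theta])\ \ge 0 .
\]
This is the value of learning $\theta$ to someone who must pick $k$ voters and is paid the sum of their bliss points.

The prior is in \emph{general position} if, for any three distinct voters $i,j,l$, no nontrivial linear combination of $\theta_i-\theta_j$ and $\theta_i-\theta_l$ vanishes almost surely. This holds whenever $F$ has a density. It also holds for generic bliss points on any finite state space with at least two states.

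\begin{theorem}\label{t:formula}
Under sincere voting and majority rule, every prior in general position satisfies
\[
\arr+2I\ \le\ A^*\ \le\ \arr+2I+4w\,e^{-|M_0|/(2w)} .
\]
The upper bound holds for all priors.
\end{theorem}

The error term is at most $4w$, whatever the number of voters. It is exponentially small when the status quo is far from the median relative to $w$. In contrast, $I$ can be of order $nw$. In Section \ref{s:illus} we have $I=2J\delta$, so the strategy given there yields exactly $\arr+2I$. With one voter $I=0$, and repetition adds little.

To understand the formula, write the median as a difference of convex functions:
\[
M=S_k-S_{k-1}.
\]
Information raises both terms in expectation. The first has kinks where the median changes places with the voter just below him. The second has kinks where he changes places with the voter just above. In a single experiment the two effects nearly cancel. Amendments let Proposer keep the first effect and discard the second, because she can choose before each experiment whether to be exposed to the change in the median.

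\begin{lemma}\label{l:pump}
Assume sincere voting and majority rule. Fix a plan of $L$ experiments and numbers $h_\ell\in\{0,1\}$, each determined before the outcome of experiment $\ell$ is seen. Let
\[
\rho_L:=\arr+2\sum_{\ell=1}^L h_\ell\,\big[M(m^\ell)-M(m^{\ell-1})\big].
\]
With $T=L+1$, Proposer can ensure $a_T\ge\rho_L$. Alternatively, she can ensure $\min\{1,\rho_L\}\le a_T\le1$.
\end{lemma}

In general position she can reveal almost everything along a path of beliefs on which three voters are never tied. If she moves along it in small steps, no step meets both kinds of kink. She then collects the whole expected increase in $S_k$. The upper bound shows that no other use of experiments and amendments does appreciably better.

Some condition like general position is needed. Replacing each of three voters by a large bloc of identical voters, all blocs of the same odd size, leaves the game unchanged. Yet it can make $I$ arbitrarily large.

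\subsection{Supermajority Rules}

With a larger quota, more voters must change sides before the direction of amendments can be reversed at a profit.

\begin{proposition}\label{p:super}
Under sincere voting and quota $k$, every prior satisfies
\[
A^*\le \arr+\frac{2I}{2k-n}+8w .
\]
In particular, if $k\ge qn$ with $q>1/2$, then $A^*\le\arr+\big(8+\frac1{4q-2}\big)w$ for every $n$.
\end{proposition}

The coefficient on $I$ is sharp for every value of $j:=2k-n$. In Section \ref{s:illus}, give each camp $jJ$ pairs, give the left camp $j$ members with known bliss point, and reveal $j$ coins at a time. Proposer again reaches $4J\delta$, and now $I=2jJ\delta$.

\section{Examples: Large Legislatures}\label{s:large}

We return to majority rule and to a proposer with payoff $u$, who cares about risk as well as the mean. Let $V^*:=\sup\E[u(a_T)]$.

\subsection{Independent Bliss Points}

Call $i$ a \emph{swing voter} if $\Theta_i$ meets the range of the median over $\prod_j\Theta_j$. Let $s^2$ be the sum of $\Var(\theta_i)$ over swing voters. With independent bliss points, the gain $2I$ can be collected with little risk.

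\begin{proposition}\label{p:indep}
Suppose that the $\theta_i$ are independent and nondegenerate, and let $a^*:=\min\{1,\arr+2I\}$. Proposer has a strategy with $a_T\le1$ and $\E[(a^*-a_T)^+]\le5s$. Along any sequence of such legislatures with uniformly bounded bliss points, $w\to0$ and $s\to0$,
\[
V^*-u(a^*)\to0 .
\]
\end{proposition}

For instance, let the $\theta_i$ be independent and uniform on $[\mu-\sigma,\mu+\sigma]$, with $\mu<1/2$. The means of uniform order statistics give $I=(n-1)\sigma/4$, and $s=\sigma\sqrt{n/3}$. If $n\to\infty$ and $n\sigma\to\lambda$, then
\[
V^*\to u\big(\min\{1,\ \max\{0,2\mu\}+\lambda/2\}\big).
\]
Although all uncertainty vanishes, Proposer is a dictator in the limit if and only if $\lambda\ge2(1-\max\{0,2\mu\})$.

\subsection{A Single Binary State}

Proposer does not need separate evidence about each voter. Let $\theta_i=\alpha_i+\beta_i\omega$, where $\omega=\pm1$ with equal probability. The ideology $\alpha_i$ and the sensitivity $\beta_i$ are publicly known.

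\begin{proposition}\label{p:binary}
Let the pairs $(\alpha_i,\beta_i)$ be independent draws from a density that is positive on a rectangle and zero elsewhere. For almost every sequence of draws,
\[
\sup\Pr(a_T=1)\to1\qquad\text{as }n\to\infty\text{ through odd values.}
\]
\end{proposition}

The rectangle can be arbitrarily thin in the $\beta$ direction. It can also lie so far to the left that every voter, in both states, wants a policy below the status quo.

\section{Strategic Voters}\label{s:strategic}

Strategic voters would resist the swings of Section \ref{s:illus}, since they can see where these lead. We now show that a different use of information defeats them as well.

\subsection{Disclosure Rules}

At the outset Proposer commits to a \emph{disclosure rule}, which assigns an experiment to each policy. There follow $T-1$ amendment rounds without information. The experiment assigned to the standing policy is then run, and Proposer makes a last proposal. One may think of a standing procedure that determines how the bill on the floor is assessed before the final vote. Proposer does not commit to any proposal.

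An \emph{equilibrium} is a subgame perfect equilibrium in pure strategies with strategic voting as defined in Section \ref{s:model}. Strategies may depend on past proposals, on whether each passed, and on the experiment and its outcome.

\begin{theorem}\label{t:strategic}
\begin{enumerate}
\item[(i)] Suppose that there is no veto player, that the covariance matrix of $\theta$ is nonsingular, and that the prior means are distinct and nonzero. Suppose also that either $c$ is strictly convex or every coalition of $n-2$ voters is winning. Then for every $\varepsilon>0$ there is a disclosure rule with the following property. For all large $T$ an equilibrium exists, and in every equilibrium $a_T\in[1-\varepsilon,1]$ with probability one. Each experiment has at most two outcomes and moves no posterior mean by more than $\varepsilon$.
\item[(ii)] If voter $i$ is a veto player, then $\E[a_T]\le\max\{0,2m^0_i\}+w/2$ for every prior, disclosure rule, horizon and equilibrium.
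\end{enumerate}
\end{theorem}

Part (i) puts no lower bound on $w$ and no restriction on how far the voters are from Proposer. Without information, the same game yields $\min\{1,\arr\}$ in every equilibrium.

The idea is that information works like a transfer. Let $P$ be the voter with prior mean $M_0$. Suppose that the standing policy is $2M_0-r$, where $M_0<r<1$. Suppose also that the experiment moves the posterior means to $m^0\pm z$ with equal probability, where $z$ is small and $z_P=\eta/2>0$. Proposer's last proposal is then $r\pm\eta$. Voter $i$'s expected payoff equals his payoff from the sure policy $r$ plus
\begin{equation}\label{e:bonus}
g_i:=2\eta z_i-\eta^2 .
\end{equation}
The first term is his gain from a policy that moves with his bliss point, and the second is the cost of risk. We always have $g_P=0$, but Proposer can set the other $g_i$ freely within a small range. That range is of order $\eta$, while her own cost of risk is of order $\eta^2$.

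She can therefore pay for a small increase in $r$ by raising all the other $g_i$. She then takes the payment back from one voter at a time, with the support of everyone else. This is possible because nobody has a veto. Repeating the cycle gives a chain of outcomes that ends near $1$, each preferred to its predecessor by Proposer and a winning coalition. The argument of \citet{ABBB} then shows that play reaches the end of the chain.

\subsection{The Role of Commitment}

Proposer's cost of running these experiments can be made arbitrarily small. If she is risk neutral it is zero, and commitment to the experiment can be dropped. Consider the game with $T-1$ amendment rounds without information, followed by one round in which she freely chooses an experiment and then a proposal.

\begin{proposition}\label{p:nocommit}
Assume majority rule with $n\ge5$, linear $c$, a nonsingular covariance matrix and distinct prior means. Suppose that the status quo and the prior means of all non-median voters are more than $4w$ away from $M_0$. For every $\varepsilon>0$ and all large $T$, this game has an equilibrium in which $a_T\in[1-\varepsilon,1]$ with probability one.
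\end{proposition}

Under these hypotheses the same voter is the median in every state, so the last round is a persuasion-first game with a single veto player, as in \citet{KKV}. All of Proposer's additional power comes from the amendments that precede it.

\section{Conclusion}\label{s:conclusion}

Single-peaked preferences over one issue do not protect a legislature from a proposer who controls both amendments and information. Under sincere majority voting her additional power is twice the value of information about the best coalition, and supermajority requirements limit it. Under strategic voting and a committed disclosure rule, generically only a veto limits it.

We have not solved the game in which voters are strategic, Proposer commits to nothing, and experiments are available in every round. Proposition \ref{p:nocommit} covers only experiments in the last round, and it constructs one equilibrium. We have also let the number of rounds be as large as needed. How much power survives a tight limit on amendments is an open question.

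\appendix
\section{Proofs}

We use two facts about feasible beliefs.

\emph{Weak experiments.} Let $\Sigma$ be the covariance matrix of $\theta$. For small $\lambda\in\R^n$, send the signals $\pm$ with probabilities $[1\pm\lambda\cdot(\theta-m^0)]/2$. They are equally likely, and the posterior means are $m^0\pm\Sigma\lambda$. Thus $m^0\pm z$ is feasible for all small $z$ in the range of $\Sigma$. That range is $H-m^0$, where $H$ is the affine hull of the support of $F$.

\emph{Martingales.} Let $Z$ be a bounded random vector with $\E[\varphi(Z)]\le\E[\varphi(\theta)]$ for all convex $\varphi$. By \citet{Str}, $Z$ and $\theta$ can be jointly distributed so that $\E[\theta\mid Z]=Z$. Now take any bounded martingale with binary steps that starts at $m^0$ and ends at $Z$. Draw $\theta$ given $Z$, independently of the path. The conditional law of each step, given $\theta$ and the earlier steps, is an experiment. Under these experiments the martingale is the process of posterior means.

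\begin{proof}[Proof of Lemma \ref{l:pump}]
At standing policy $a$ and median $M$, put $r:=\max\{a,2M-a\}$. By Lemma \ref{l:accept}, the policies that pass form the interval $[2M-r,r]$. Initially $r=\arr$. Proposer runs no experiment in round $1$ and runs experiment $\ell$ in round $\ell+1$. In round $\ell$ she passes $r$ if $h_\ell=0$, and $2M-r$ if $h_\ell=1$. Let $M'$ be the median after experiment $\ell$. The new value of $r$ is at least $r$ in the first case, and at least $r+2(M'-M)$ in the second. So $r\ge\rho_L$ in the last round, where she passes $r$.

For the second claim she follows the same plan until $r\ge1$. At that time the standing policy is below $1$, so the interval of policies that pass contains $1$. She passes $1$ and makes no further change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}]
\underline{Upper bound}. We treat any quota $k$. Let
\[
X(m):=\frac{S_k(m)-S_{n-k}(m)}{2k-n},\qquad X_t:=X(m^t).
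\]
This is the average of $m_{(n-k+1)},\dots,m_{(k)}$, so it lies between $M=m_{(k)}$ and $\overline M=m_{(n-k+1)}$. By Lemma \ref{l:accept},
\begin{equation}\label{e:closer}
|a_t-X_t|\le|a_{t-1}-X_t| .
\end{equation}
The function $X$ is nondecreasing, and adding a constant to all coordinates adds that constant to $X$. Hence all $X_t$ lie in a fixed interval $[\bar x-w/2,\bar x+w/2]$. For $x$ in this interval and $a\in\R$, set
\[
z:=\frac{x-a}{2w},\qquad y:=\frac{x-\bar x}{2w}\in\Big[-\frac14,\frac14\Big],\qquad D:=2\cosh z+2-2y^2,
\]
and define $B(a,x):=x+2w\log D$. For fixed $x$, $B$ is increasing in $|a-x|$. Since $e^{|z|}\le D\le e^{|z|}(1+e^{-|z|})^2$,
\begin{equation}\label{e:sandwich}
a\ \le\ B(a,x)\ \le\ x+|x-a|+4w\,e^{-|x-a|/(2w)} .
\end{equation}

We claim that $B(a,\cdot)$ is concave with slope in $[0,2]$. Let primes denote derivatives with respect to $x/(2w)$, so that $D'=2\sinh z-4y$ and $D''=2\cosh z-4$. Note that $15/8\le2-2y^2\le2$. Then $|D'|\le2|\sinh z|+1\le D$, so the slope $1+D'/D$ lies in $[0,2]$. Also
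\[
DD''\le4\cosh^2z-4\cosh z-\tfrac{15}2,\qquad (D')^2\ge4\sinh^2z-4|\sinh z|\ge4\cosh^2z-4\cosh z-4 .
\]
Hence $DD''<(D')^2$, which gives concavity.

By \eqref{e:closer} and concavity,
\[
B(a_t,X_t)\le B(a_{t-1},X_t)\le B(a_{t-1},X_{t-1})+b_{t-1}(X_t-X_{t-1}),
\]
where $b_{t-1}\in[0,2]$ is known before round $t$. Let $\E_{t-1}$ denote expectation at that time. Because $m^t$ is a martingale, $S_k(m^t)$ and $S_{n-k}(m^t)$ are submartingales. Therefore
\[
b_{t-1}\E_{t-1}[X_t-X_{t-1}]\le\frac{2}{2k-n}\,\E_{t-1}\big[S_k(m^t)-S_k(m^{t-1})\big].
\]
Sum over $t$, and use $\E[S_k(m^T)]\le\E[S_k(\theta)]$ and \eqref{e:sandwich}. This gives
\begin{equation}\label{e:upper}
A^*\le\max\{0,2X_0\}+\frac{2I}{2k-n}+4w\,e^{-|X_0|/(2w)} .
\end{equation}
Under majority rule $2k-n=1$ and $X_0=M_0$.

\medskip
\underline{Lower bound}. If $n=1$ then $I=0$ and there is nothing to prove. Let $n\ge3$ and fix $\varepsilon\in(0,1)$. The constants in $O(\varepsilon)$ may depend on $n$ and $F$.

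\emph{Step 1: Approximate revelation.} Partition the support of $F$ into finitely many cells of diameter at most $\varepsilon$. Identify the cell containing $\theta$ by finitely many yes-or-no questions. The posterior means form a martingale $Y_0=m^0,Y_1,\dots,Y_Q$ with $|Y_Q-\theta|\le\varepsilon$ almost surely. Each step goes to the two ends of a segment in $H$, and there are finitely many such segments.

\emph{Step 2: Avoiding triple ties.} Let $\mathcal T$ be the set of $m\in H$ with three equal coordinates. By general position, the affine functions $m_i-m_j$ and $m_i-m_l$ are linearly independent on $H$. Their common zero set is therefore empty or has codimension two in $H$. So $\mathcal T$ is a finite union of such sets.

Take $v\in H-m^0$ small enough that $m^0\pm v$ is feasible, and let $\xi=\pm1$ be an independent fair coin. Consider the martingale that moves from $m^0$ to $Z_0$ and then through $Z_1,\dots,Z_Q$, where
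\[
Z_j:=(1-\varepsilon)Y_j+\varepsilon(m^0+\xi v).
\]
For convex $\varphi$,
\[
\E[\varphi(Z_Q)]\le(1-\varepsilon)\E[\varphi(Y_Q)]+\varepsilon\E[\varphi(m^0+\xi v)]\le\E[\varphi(\theta)],
\]
so it is feasible. After the first step, each of its segments is a fixed segment translated by $\pm\varepsilon v$. The vectors $v$ for which one of them meets $\mathcal T$ lie in finitely many proper affine subspaces of $H-m^0$. Choose $v$ outside these subspaces.

\emph{Step 3: Small steps.} On each of these segments, $S_k$ and $S_{k-1}$ are piecewise affine with finitely many kinks. A kink of $S_k$ requires $m_{(k)}=m_{(k+1)}$, and a kink of $S_{k-1}$ requires $m_{(k-1)}=m_{(k)}$. By Step 2 they have no kink in common.

Replace the jump along the segment by a nearest-neighbor martingale walk on a finite grid that contains the starting point and both ends. The walk is almost surely absorbed at the ends, with the same probabilities as the jump. Take the grid so fine that, for every interior grid point, at least one of $S_k$ and $S_{k-1}$ is affine between its two neighbors. Call the resulting feasible martingale $m^0,m^1,m^2,\dots$. Here $m^1=Z_0$, and almost surely $m^\ell=Z_Q$ for all large $\ell$.

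\emph{Step 4: Collecting the gains.} Put $h_1=0$. For $\ell\ge2$, if $S_k$ is affine between the possible values of $m^\ell$ given the past, put $h_\ell=0$ and $f_\ell=S_k$. Otherwise put $h_\ell=1$ and $f_\ell=S_{k-1}$. In both cases $f_\ell$ is affine between those values, and $h_\ell M=S_k-f_\ell$. Hence
\begin{equation}\label{e:account}
\rho_L=\arr+2\big[S_k(m^L)-S_k(m^1)\big]-2N_L,\qquad N_L:=\sum_{\ell=2}^L\big[f_\ell(m^\ell)-f_\ell(m^{\ell-1})\big],
\end{equation}
and $N_L$ is a martingale with mean zero. We have $|Z_Q-\theta|=O(\varepsilon)$ in the construction of Steps 1 and 2, and $|m^1-m^0|=O(\varepsilon)$. By bounded convergence,
\[
\lim_{L\to\infty}\E[\rho_L]=\arr+2\,\E\big[S_k(Z_Q)-S_k(m^1)\big]=\arr+2I+O(\varepsilon).
\]
Apply Lemma \ref{l:pump} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:super}]
If $\overline M(m^0)\le M_0+2w$, then $X_0\le M_0+2w$ and \eqref{e:upper} gives the first bound. Otherwise the point $x=M_0+w$ lies in $[M(m),\overline M(m)]$ at every posterior. Lemma \ref{l:accept} then gives $|a_T-x|\le|x|$, so $a_T\le\arr+2w$.

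For the second bound, note that $S_k(\theta)-S_k(m^0)\le\sum_i(\theta_i-m_i^0)^+$. Each term has mean $\frac12\E|\theta_i-m^0_i|\le w/4$. So $I\le nw/4$, while $2k-n\ge(2q-1)n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:indep}]
Independent nondegenerate bliss points are in general position. A voter who is not a swing voter is always strictly above the median or always strictly below it. So on $\prod_i\Theta_i$, the function $S_k$ is a linear function of the non-swing coordinates plus a function of the swing coordinates.

Repeat the lower-bound construction, but in Step 1 ask only about swing voters, one at a time, locating each $\theta_i$ in a fixed partition of mesh $\varepsilon$. By the decomposition just noted, we still have $\E[S_k(Y_Q)]=\E[S_k(\theta)]+O(\varepsilon)$. The coordinates of $Y_Q$ are independent, and their variances sum to at most $s^2$.

The Efron--Stein inequality \citep{Steele} implies that a function of independent variables that is $1$-Lipschitz in each has variance at most the sum of their variances. Hence $\Var(S_k(Y_Q))\le s^2$. Every step after the first moves a single coordinate, and $f_\ell$ is $1$-Lipschitz in that coordinate. By orthogonality of martingale increments,
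\[
\E[N_L^2]\le\sum_{\ell\ge2}\E|m^\ell-m^{\ell-1}|^2=\E|Z_Q-Z_0|^2\le s^2 .
\]
So \eqref{e:account} gives $\limsup_L\|\rho_L-\arr-2I\|_2\le4s+O(\varepsilon)$. Since $s>0$, this norm is below $5s$ for small $\varepsilon$ and large $L$. The second strategy in Lemma \ref{l:pump} proves the first claim.

Under that strategy $a_T$ is either $1$ or at least the final median. It therefore stays in a fixed bounded interval along the sequence, and $u$ is Lipschitz there. Thus $V^*\ge u(a^*)-O(s)$. Theorem \ref{t:formula} gives $V^*\le u(\min\{1,a^*+4w\})\le u(a^*)+O(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:binary}]
Let $x\in[-1,1]$ denote the posterior mean of $\omega$, and put $G(x):=S_k(\alpha+x\beta)$. Fix a rational $\varepsilon\in(0,1/2)$.

\emph{Step 1: $\Gamma_n:=G(\varepsilon)+G(-\varepsilon)-2G(0)\to\infty$ almost surely.} Let $\alpha^*$ be the population median of $\alpha$, and let $3b$ be the length of the range of $\beta$. Choose $0<\delta\le\varepsilon b/8$ with $\alpha^*\pm2\delta$ inside the range of $\alpha$. Call a voter \emph{high} if $\alpha_i\in(\alpha^*+\delta,\alpha^*+2\delta)$ and $\beta_i$ is in the bottom third of its range. Call him \emph{low} if $\alpha_i\in(\alpha^*-2\delta,\alpha^*-\delta)$ and $\beta_i$ is in the top third.

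Almost surely both groups grow without bound and the sample median tends to $\alpha^*$. For large $n$, the set $C$ of the $k$ voters with largest $\alpha_i$ thus contains all high voters and no low voter. At $x=\varepsilon$, replacing a high voter by a low voter raises the coalition's sum by at least $\varepsilon b-4\delta\ge4\delta$. So $G(\varepsilon)-\sum_{i\in C}(\alpha_i+\varepsilon\beta_i)\to\infty$. Since $G(-\varepsilon)\ge\sum_{i\in C}(\alpha_i-\varepsilon\beta_i)$, the claim follows.

\emph{Step 2: The strategy.} Fix $n$ with $\Gamma_n\ge4$. Let $x$ follow a simple random walk from $0$, absorbed at $\pm1$, on a grid of mesh $d$ that contains $\pm\varepsilon$ and $\pm1$. Almost surely no three of the lines $\alpha_i+x\beta_i$ meet at a point. So for small $d$, at least one of $S_k$ and $S_{k-1}$ is affine on each $[x-d,x+d]$. Set $h=1$ exactly when $G$ is not affine there. The expected increment of $\rho$ at $x$ is then
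\[
\Delta(x):=G(x+d)+G(x-d)-2G(x)\ge0 .
\]
Let $K_x$ be the number of visits to an interior grid point $x$. At absorption, $\rho=\arr+\sum_xK_x\Delta(x)+W$, where $W$ is the terminal value of a martingale.

After a visit to $x$, the walk never returns with probability $d/(1-x^2)$. Hence $\E[K_x]\le1/d$. The increments of the martingale are at most $2d\max_i|\beta_i|$ in size, and they vanish except at no more than two grid points per kink of $G$. So $\E[W^2]\to0$ as $d\to0$.

\emph{Step 3: The gain is large with high probability.} Let $|x|<\varepsilon$. The walk misses $x$ with probability $|x|/(1+|x|)\le\varepsilon$, and each visit is the last with probability at most $2d$. So $\Pr(K_x\le\varepsilon/d)\le3\varepsilon$. By Markov's inequality, with probability at least $1-6\varepsilon$ the points with $K_x>\varepsilon/d$ carry at least half of $\sum_{|x|<\varepsilon}\Delta(x)$. On that event,
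\[
\sum_xK_x\Delta(x)\ \ge\ \frac{\varepsilon}{2d}\sum_{|x|<\varepsilon}\Delta(x)\ \ge\ \frac12\sum_{|x|<\varepsilon}\frac{\varepsilon-|x|}{d}\,\Delta(x)\ =\ \frac{\Gamma_n}2\ \ge\ 2 ,
\]
where the equality is summation by parts. For small $d$ and large $L$ we get $\Pr(\rho_L\ge1)\ge1-7\varepsilon$. Lemma \ref{l:pump} completes the proof, as $\varepsilon$ can be arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strategic}]
\underline{Part (i)}. In the last round strategic and sincere voting coincide, so Proposer obtains the policy closest to $1$ among those that pass. A disclosure rule thus assigns to each standing policy $y$ an \emph{outcome} $O(y)$, which is a joint distribution of $a_T$ and $\theta$. Say that one outcome \emph{beats} another if a winning coalition weakly prefers it ex ante. Every outcome beats itself.

If no information is released at $y$, then $O(y)$ is a sure policy $\psi(y)$. By Lemma \ref{l:accept}, $\psi(y)<1$ implies $\psi(y)\ge M_0$, and $\psi(y)>1$ implies $\psi(y)\le\overline M(m^0)$. By the same lemma,
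\begin{equation}\label{e:stuck}
\text{any other sure policy that beats $\psi(y)$ is strictly worse for Proposer.}
\end{equation}

Let $L_0$ be the sure policy $r_0:=\psi(0)=\min\{1,\arr\}$. We will construct distinct nonzero policies $y_1,\dots,y_J$ and an experiment for each. No information is released at any other policy. The outcomes $L_j:=O(y_j)$ will have three properties:
\begin{enumerate}
\item[(a)] For $0\le j<J$, $L_{j+1}$ beats $L_j$ and Proposer strictly prefers it.
\item[(b)] For $j\ge1$, any sure policy that beats $L_j$ is strictly worse for Proposer than $L_j$.
\item[(c)] Under $L_J$ the policy lies in $[1-\varepsilon,1]$.
\end{enumerate}
If $r_0\ge1-\varepsilon$, take $J=0$ and go to Step 4. Otherwise $r_0=\arr$, and $r_0>M_0$ because $M_0\ne0$.

\emph{Step 1: The available lotteries.} Let $P$ be the voter with prior mean $M_0$, and label the others $1,\dots,n-1$. Choose $\zeta\in(0,\varepsilon]$ such that, whenever $\max_i|z_i|\le\zeta$, the pair $m^0\pm z$ is feasible and preserves the order of the voters. This is possible because $\Sigma$ is nonsingular. Let $K\ge1$ be a Lipschitz constant for each voter's expected payoff from sure policies in $[-1,2]$. For a small number $\tau>0$, put
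\[
\gamma:=\zeta\tau/4,\qquad\delta:=\gamma/(4K).
\]
Take $r\in[r_0,1-\varepsilon/2]$, $\eta\in[\tau,2\tau]$, and $g$ with $g_P=0$ and $g_i\in[\gamma,4\gamma]$ for $i\ne P$. Set $z_i:=(g_i+\eta^2)/(2\eta)$. For small $\tau$ we have $0\le z_i\le\zeta/2+\tau\le\zeta$, as well as $\eta/2<r_0-M_0$ and $\eta\le\varepsilon/4$.

At standing policy $2M_0-r$, the experiment with posterior means $m^0\pm z$ therefore leads to the policy $r\pm\eta$. Voter $i$'s expected payoff is
\[
-(r-m_i^0)^2-\Var(\theta_i)+2\eta z_i-\eta^2 ,
\]
which is his payoff from the sure policy $r$ plus $g_i$, as in \eqref{e:bonus}. Proposer's payoff is $U(r,\eta):=\frac12[u(r+\eta)+u(r-\eta)]$. On $[-1,1-\varepsilon/4]$, $u'$ is bounded away from zero and $u''$ is bounded. So $u(r)-U(r,\eta)=O(\tau^2)$, whereas $\delta$ is proportional to $\tau$. For small $\tau$, uniformly in $r$ and $\eta$,
\begin{equation}\label{e:risk}
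u(r-\delta)<U(r,\eta)\le u(r).
\end{equation}
Fix such a $\tau$, small enough that also $3\delta+2\tau\le\varepsilon/2$.

\emph{Step 2: The chain.} Let $\Lambda\ge1$ be the largest integer with $r_0+(\Lambda+1)\delta\le1-\varepsilon/2$. The lotteries $L_1,\dots,L_J$ are indexed, in lexicographic order, by pairs $(\ell,q)$ with $1\le\ell\le\Lambda$ and $0\le q\le n-1$. For $i\neq P$, lottery $(\ell,q)$ has
\[
g_i=\begin{cases}(1+q/n)\gamma&\text{if }i\le q,\\ (3+q/n)\gamma&\text{if }i>q.\end{cases}
\]
Take $0<\nu<\delta/n$. If $c$ is strictly convex, put
\[
r=r_0+\ell\delta-q\nu,\qquad\eta=(2-q/n)\tau .
\]
Here $U$ is strictly decreasing in $\eta$, so we can take $\nu$ small enough that $U$ strictly increases with $q$ for each $\ell$. If instead all coalitions of $n-2$ voters are winning, put
\[
r=r_0+\ell\delta+q\nu,\qquad\eta=\tau .
\]
Again $U$ strictly increases with $q$. In both cases the values of $r$ are distinct and lie in $(r_0,1-\varepsilon/2]$. The standing policies $2M_0-r$ are therefore distinct and negative.

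\emph{Step 3: Properties (a)--(c).} Consider the move from $(\ell,q-1)$ to $(\ell,q)$. Each voter other than $q$ and $P$ gains at least $\gamma/n-K\nu>0$. In the second case these voters form a winning coalition. In the first case $P$ gains too, since $r$ falls and stays above $M_0$. The coalition of all voters but $q$ is winning because $q$ has no veto.

Now consider the move from $(\ell,n-1)$ to $(\ell+1,0)$, or from $L_0$ to $(1,0)$. The value of $r$ rises by less than $2\delta$, and each $g_i$ with $i\neq P$ rises by more than $\gamma=4K\delta$. So all voters but $P$ gain, and they form a winning coalition. Proposer also gains. Either $r$ rises by at least $\delta$ and \eqref{e:risk} applies, or $r$ rises and $\eta$ is unchanged. This proves (a).

For (b), compare a sure policy $b$ with a lottery $(r,\eta,g)$. If $b>r$, every voter with $m_i^0\le M_0$ strictly prefers the lottery, and every winning coalition contains such a voter. If $r-\delta\le b\le r$, all voters but $P$ strictly prefer the lottery because $\gamma>K\delta$, and $P$ alone is not winning. So $b$ beats the lottery only if $b<r-\delta$, and then \eqref{e:risk} applies.

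For (c), the last lottery has $r\ge1-\varepsilon/2-3\delta$, so $r\pm\eta\in[1-\varepsilon,1]$.

\emph{Step 4: Equilibrium.} This step follows \citet{ABBB}. Let $\mathcal O:=\{O(y):y\in\R\}$. For $O\in\mathcal O$, let $\phi(O)$ be a favorite of Proposer among the elements of $\mathcal O$ that beat $O$. One exists because, by \eqref{e:stuck} and (b), only $O$ and the finitely many $L_j$ are candidates. By \eqref{e:stuck}, (a) and (b), the favorite is unique when $O=L_j$. It equals $L_{j'}$ with $j'>j$ if $j<J$, and $\phi(L_J)=L_J$.

We claim that in every equilibrium, if $t$ amendment rounds remain before the last round and the standing policy $y$ has $O(y)=L_j$, the outcome is $\phi^t(L_j)$. This is clear for $t=0$. Suppose that it holds for $t-1$. Rejection of any proposal leads to $L':=\phi^{t-1}(L_j)$. Since strategies are pure, adoption leads to an element of $\mathcal O$, and the proposal passes exactly when that element beats $L'$. So whatever Proposer does, the outcome is an element of $\mathcal O$ that beats $L'$. If she proposes $y'$ with $O(y')=\phi(L_j)$, adoption leads to $\phi^{t-1}(\phi(L_j))=\phi(L')$, and the proposal passes. This is her unique favorite among the outcomes that beat $L'$, which proves the claim. Since $O(0)=L_0$, the outcome is $L_J$ whenever $T-1\ge J$.

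For existence, let Proposer offer at each standing policy $y$ some $y'$ with $O(y')=\phi(O(y))$. With $t$ amendment rounds remaining, let each voter support $p$ exactly when he weakly prefers $\phi^{t-1}(O(p))$ to $\phi^{t-1}(O(y))$. The same induction shows that the outcome from any $y$ is $\phi^t(O(y))$ and that Proposer cannot do better.

\medskip
\underline{Part (ii)}. A proposal passes only if the veto player weakly prefers adoption to rejection. By backward induction, his continuation payoff is always at least his expected payoff from the standing policy. Hence $\E[(a_T-\theta_i)^2]\le\E[\theta_i^2]$, and
\[
\E[a_T]\le m_i^0+\sqrt{(m_i^0)^2+\Var(\theta_i)}\le m_i^0+|m_i^0|+w/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nocommit}]
The voter $P$ with prior mean $M_0$ is the median at every belief. Write $\Theta_P=[\underline\theta,\overline\theta]$, and let $x$ be his posterior mean. We give a disclosure rule that is optimal for Proposer at every standing policy $y$, and then apply the existence argument in Step 4 of the preceding proof.

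\emph{Optimal experiments.} Suppose first that $\arr<1$. Then $M_0+4w<M_0+|M_0|=\arr<1$. The final policy is $\min\{1,\max\{y,2x-y\}\}$, and Proposer maximizes its mean. There are four cases.
\begin{itemize}
\item If $y\ge\overline\theta$, the policy does not depend on $x$, so every experiment is optimal and gives the same outcome.
\item If $\underline\theta\le y<\overline\theta$, the policy is convex in $x$. Let her reveal $\theta_P$.
\item If $M_0-2w\le y<\underline\theta$, the policy is linear in $x$, so every experiment is optimal. Let her reveal $\theta_P$ with a probability that rises continuously from $0$ to $1$ across this interval, and reveal nothing otherwise.
\item If $y<M_0-2w$, the policy is concave in $x$. Let her reveal nothing.
\end{itemize}
All players' payoffs are continuous in $y$ and constant for large $|y|$, so they form a compact set. Any outcome that is not a sure policy uses only policies at most $M_0+4w<\arr$. Also $O(0)$ is the sure policy $\arr$.

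\emph{Adding the chain.} Now use the second construction in Step 2 at the policies $y_1,\dots,y_J$ (with $J=0$ if $\arr\ge1-\varepsilon$). These lie below $M_0-4w$. Each experiment yields $r\pm\eta\le1$, so it is as good for Proposer as no information, and is optimal. The change adds finitely many outcomes. It removes none, because the sure policy $r$ is also $O(r)$. The set of payoffs remains compact, so $\phi$ exists. Random outcomes outside the chain are worse for Proposer than $L_0$, so $\phi$ acts on the chain as before. The strategies of Step 4 form an equilibrium with outcome $L_J$.

\emph{The case $\arr\ge1$.} Here Proposer can obtain $1$ by keeping the status quo until the last round and revealing nothing. It suffices to show that an equilibrium exists. For each $y$, the final policy is the point closest to $1$ between $y$ and $2x-y$, which is continuous in $(x,y)$. The set of feasible distributions of posterior mean vectors is compact in the weak topology. So the set $\mathcal V(y)$ of payoff vectors generated by her optimal experiments at $y$ is nonempty, and the correspondence $\mathcal V$ has a closed graph. The outcome is $1$ for large $|y|$, so $\mathcal V^*:=\bigcup_y\mathcal V(y)$ is compact. Define $\phi$ on $\mathcal V^*$ as in Step 4.

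Attach to each history a label $v\in\mathcal V(y)$, where $y$ is the standing policy, and let the label determine the last-round experiment. Proposer offers some $y'$ with $\phi(v)\in\mathcal V(y')$, and its adoption changes the label to $\phi(v)$. Adoption of any other proposal $p$ changes the label to a fixed element of $\mathcal V(p)$. Rejection leaves it unchanged. The induction of Step 4, applied to labels, shows that this is an equilibrium.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ali et~al.(2023)]{ABBB} Ali, S.~N., B.~D. Bernheim, A.~W. Bloedel, and S. Console Battilana (2023). Who controls the agenda controls the legislature. \emph{American Economic Review} 113. arXiv:2212.01263.

\bibitem[Alonso and C\^amara(2016)]{AC} Alonso, R., and O. C\^amara (2016). Persuading voters. \emph{American Economic Review} 106.

\bibitem[Banks and Duggan(2006)]{BD} Banks, J.~S., and J. Duggan (2006). A social choice lemma on voting over lotteries with applications to a class of dynamic games. \emph{Social Choice and Welfare} 26.

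\bibitem[Banner and Ghomrasni(2008)]{BG} Banner, A.~D., and R. Ghomrasni (2008). Local times of ranked continuous semimartingales. \emph{Stochastic Processes and their Applications} 118.

\bibitem[Black(1948)]{Black} Black, D. (1948). On the rationale of group decision-making. \emph{Journal of Political Economy} 56.

\bibitem[Buisseret and Bernhardt(2017)]{BB} Buisseret, P., and D. Bernhardt (2017). Dynamics of policymaking: Stepping back to leap forward, stepping forward to keep back. \emph{American Journal of Political Science} 61.

\bibitem[Burkholder(1984)]{Burk} Burkholder, D.~L. (1984). Boundary value problems and sharp inequalities for martingale transforms. \emph{Annals of Probability} 12.

\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.

\bibitem[Kim, Kim and Van Weelden(2025)]{KKV} Kim, J.~S., K. Kim, and R. Van Weelden (2025). Persuasion in veto bargaining. \emph{American Journal of Political Science}. arXiv:2310.13148.

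\bibitem[McKelvey(1976)]{McK} McKelvey, R.~D. (1976). Intransitivities in multidimensional voting models and some implications for agenda control. \emph{Journal of Economic Theory} 12.

\bibitem[Romer and Rosenthal(1978)]{RR} Romer, T., and H. Rosenthal (1978). Political resource allocation, controlled agendas, and the status quo. \emph{Public Choice} 33.

\bibitem[Schnakenberg(2015)]{Sch} Schnakenberg, K.~E. (2015). Expert advice to a voting body. \emph{Journal of Economic Theory} 160.

\bibitem[Steele(1986)]{Steele} Steele, J.~M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Annals of Statistics} 14.

\bibitem[Strassen(1965)]{Str} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36.

\bibitem[Zeckhauser(1969)]{Zeck} Zeckhauser, R. (1969). Majority rule with lotteries on alternatives. \emph{Quarterly Journal of Economics} 83.

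\end{thebibliography}

\end{document}
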